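\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{When does constant memory suffice?\\ A space hierarchy for norms in insertion-only streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andoni, Krauthgamer, and Razenshteyn showed that, for signed vectors, memory can always be traded for accuracy: a norm with an $S$-bit $\alpha$-approximation has an $O(\alpha S)$-approximation that uses a constant number of counters.
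We ask whether this collapse to constant memory also occurs in insertion-only streams, and prove that it does not.
There is a constant $c>0$ such that, for every $k$ between a constant and $n^c$, some monotone norm on $\R^n$ can be approximated within a constant factor in one pass with $O(k)$ words, and yet needs $\Omega(k)$ words for approximation $n^c$, even with $n$ passes.
Like $\ell_2$, this norm has a superadditive square, so the multiparty disjointness lower bound does not account for its hardness.

We also show what makes the hierarchy possible.
For every monotone norm, and on streams of polynomial length, the collapse returns if the algorithm supports deletions that keep the frequencies nonnegative, or if its state is independent of the order of the stream, or if it is deterministic.
Consequently, there is a norm that can be approximated within a constant factor with $O(1)$ words, but for which every algorithm of these three kinds has $\alpha S\ge n^{\Omega(1)}$.
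\end{abstract}

\section{Introduction}

A streaming algorithm reads a list of items $p_1,\dots,p_m\in[n]$ and must answer a question about the vector $x$ of their frequencies, using far less memory than it would take to store $x$.
In the \emph{turnstile} model items may also be deleted. In the \emph{insertion-only} model they may not.
The \textsf{BPTree} algorithm of Braverman, Chestnut, Ivkin, Nelson, Wang, and Woodruff~\cite{BPTree} shows that the distinction matters for a basic problem.
For constant $\epsilon$, it finds all items with $x_i\ge\epsilon\|x\|_2$ using $O(1)$ words, whereas $\Omega(\log n)$ words are needed once deletions are allowed~\cite{JST}.
That result invites two broader questions.
How much can be done with constant memory?
And how much does an algorithm gain from the absence of deletions?

Norm estimation is a natural setting for both questions, because for signed vectors the first has a complete answer.
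Andoni, Krauthgamer, and Razenshteyn~\cite{AKR} proved that if distances in a norm can be approximated within a factor $\alpha$ from sketches of $S$ bits, then the norm embeds linearly into $\ell_{0.99}$ with distortion $O(\alpha S)$.
Indyk's sketch~\cite{Indyk} then approximates it within $O(\alpha S)$ using a constant number of counters.
We call a statement of this form a \emph{collapse}.
It says that the only use of additional memory is to improve the approximation by a proportional factor.
In particular, if polylogarithmic factors are ignored, every tractable norm is tractable with constant memory, and for a single geometric reason.

The theorem does not apply to frequency vectors, which are nonnegative.
For example, the $\ell_2$ norm of the row-wise $\ell_1$ norms of a matrix is hard to approximate when entries have signs~\cite{JW}, but for a nonnegative matrix it is just the $\ell_2$ norm of a linear image.
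One may still hope for a collapse, and hence a geometric description of the tractable norms, on the nonnegative orthant.
We show that this hope is justified for three large classes of algorithms and is false in general.

\subsection{Previous work}

Characterizations of streaming complexity are known under symmetry assumptions.
Braverman and Ostrovsky~\cite{BO} treated sums $\sum_i g(x_i)$ for monotone $g$.
B{\l}asiok, Braverman, Chestnut, Krauthgamer, and Yang~\cite{BBCKY} determined the complexity of every symmetric norm up to polylogarithmic factors.
In both works the algorithm is built from $\ell_2$ heavy hitters, and the main source of lower bounds is multiparty set disjointness~\cite{BJKS}.
Li, Lin, Woodruff, and Zhang~\cite{LLWZ} studied large approximation factors for specific norms.
Among other things, they showed that the single word needed for $\ell_p$, $p\le2$, cannot be saved even with a polynomial approximation.

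The closest work to ours is~\cite{AKR}.
Khot and Naor~\cite{KN} showed that its characterization does not extend from norms to general metrics.
We keep the norm and change the model.

A second line of work converts turnstile algorithms into linear sketches.
It starts with Ganguly~\cite{Ganguly} and Li, Nguyen, and Woodruff~\cite{LNW}, and includes the strict turnstile model on very long streams~\cite{AHLW} and the general turnstile model on streams of polynomial length~\cite{JLY}.
Kallaugher and Price~\cite{KP} separated restricted turnstile streams from linear sketches.
Their algorithms, like ours, let what they have already seen determine what they store next.
Their problems, a promise problem and triangle counting, are not norms.
Deterministic lower bounds for frequency moments and heavy hitters in insertion-only streams appear in~\cite{CK,KPW}.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, is a space hierarchy that is unaffected by approximation.
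For each $k$ between a constant and a small power of $n$, we construct a monotone norm whose insertion-only complexity is $\Theta(k)$ words at \emph{every} approximation factor from a constant up to $n^{\Omega(1)}$.
Taking $k=\log n$, for instance, gives a norm with a constant-factor approximation in $O(\log^2 n)$ bits and no constant-memory approximation within a small power of $n$.
A collapse therefore fails even if a loss polynomial in $\alpha S$ is permitted.
For the same reason, the tractable norms cannot be described by low-distortion embeddings into any class of spaces that have constant-memory sketches.

The norms satisfy $N(x+y)^2\ge N(x)^2+N(y)^2$ for all $x,y\ge0$.
For $\ell_2$, this is the inequality behind the chaining argument of~\cite{BPTree}.
It also rules out the instances used in disjointness lower bounds, which need many more than $t^2$ unit vectors whose sum has norm below $t$.

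Our second result, Theorem~\ref{thm:collapse}, proves the collapse for every monotone norm in three cases: strict turnstile algorithms, order-independent insertion-only algorithms, and deterministic insertion-only algorithms.
The second case rests on a fact that may be useful elsewhere (Lemma~\ref{lem:linear}).
Away from the boundary of the orthant, any order-independent $S$-bit state is a function of $S$ linear measurements with coefficients in $\{0,\pm1\}$.
\textsf{BPTree} is randomized, depends on the order, and does not support deletions.
Our results show that each of these three features is necessary for an algorithm that escapes the collapse, and that together they suffice.
Corollary~\ref{cor:sep} turns this into an exponential separation.

We should be clear about the limits of these results.
The norms in the hierarchy are built for the purpose, and they depend on a randomly chosen table.
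We have not optimized the exponents, which are small.
We do not improve the space bound for heavy hitters, and we do not characterize the norms that are tractable in insertion-only streams.

\subsection{Overview of approach}

It is easy to invent a test that requires $k$ words.
Fix a random set $\calF$ of polynomials of degree less than $k$, and ask whether the items of the stream lie on the graph of a member of $\calF$.
The difficulty is to turn such a test into a norm with a large gap.
A norm that is small on the accepted inputs is also small on a sum of a few of them, and a sum of many more than $k$ graphs looks random to a $k$-word test.
The proof of the collapse uses exactly such sums as noise.

We get around this by arranging the items in a matrix.
Each polynomial $a$ determines both a set of columns $C_a$ and a set of rows $R_a$, and different polynomials share few of either.
In a sum of rectangles $R_a\times C_a$, a typical row then sees only one polynomial, and the test can be applied to that row.
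The triangle inequality forces the norm to be small on some inputs whose rows are badly mixed.
Lemma~\ref{lem:rigid} shows that the mixed mass of such an input is always small in $\ell_{3/2}$, by a polynomial factor.

A polynomially small fraction of bad rows can determine the norm, so testing a few rows is not enough.
Here we use time.
The algorithm cuts the stream into polynomially many windows and tests one random row in each, always in the same memory.
The failures are fed to an $\ell_{3/2}$ sketch.
A row could pass in every window while using a different polynomial each time.
One more term in the norm, which sums the $\ell_2$ norms of the columns, pays for this possibility.

\section{Preliminaries}

A norm $N$ on $\R^n$ is \emph{monotone} if $N(x)\le N(y)$ whenever $|x_i|\le|y_i|$ for all $i$.
We always assume $1\le N(e_i)\le n$, so that
\begin{equation}\label{eq:trivial}
\|x\|_1/n\le\|x\|_\infty\le N(x)\le n\|x\|_1 .
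\end{equation}
An \emph{$\alpha$-approximation} outputs a number in $[N(x),\alpha N(x)]$ with probability at least $2/3$, for every stream.
A word has $\Theta(\log n)$ bits.

A deterministic $S$-bit algorithm is an automaton with at most $2^S$ states, and a randomized algorithm is a distribution over such automata.
Thus random bits and fixed tables are free, as they are in~\cite{AKR}.
An algorithm that tosses fresh coins fits this definition once it stores its position in the stream.
A \emph{strict turnstile} algorithm also accepts deletions, provided that $x\ge0$ at all times.
An insertion-only algorithm is \emph{order-independent} if, for each automaton in its support, the state is a function of $x$.
Linear sketches and min-wise sketches are examples.

We use the following standard sketches~\cite{AMS,Indyk,KNW}.
Let $p\in(0,2]$ be fixed, and let an integer vector of polynomial dimension receive polynomially many updates of polynomial magnitude.
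Then its $\ell_p$ norm can be approximated within a factor $2$, with probability $0.99$, in $O(\log n)$ bits.

The same holds, with a larger constant factor and probability $0.98$, for the quantity $G=\sum_c\|x^c\|_2$, where $x^c$ is column $c$ of a matrix $x$.
To see this, let $Z$ be a vector of $4$-wise independent signs indexed by the rows, and let $Y=\sum_c|\ip{Z,x^c}|$.
Then $\E Y\ge G/\sqrt3$ and $\E Y^2\le G^2$.
By Chebyshev's inequality, the sum of $O(1)$ independent copies of $Y$ is $\Theta(G)$ with probability $0.99$.
That sum is the $\ell_1$ norm of a linear image of $x$.

Finally, we need the Steinitz lemma in the form due to Grinberg and Sevastyanov~\cite{GS}.
If vectors of norm at most $1$ in an $n$-dimensional normed space sum to zero, then they can be ordered so that every partial sum has norm at most $n$.

\section{Algorithm and analysis}\label{sec:hierarchy}

Section~\ref{sec:norm} defines the norm and Section~\ref{sec:alg} describes the algorithm.
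Section~\ref{sec:rigid} proves the main structural lemma, and Section~\ref{sec:estimator} uses it to analyze the estimator.
The lower bound and the main theorem are in Section~\ref{sec:complete}.

\subsection{The norm}\label{sec:norm}

Let $q$ be a large power of two, let $Q=q^{20}$, and let $1\le k\le q^{1/6}$.
The items are the entries of a matrix with rows indexed by $\F_q^2$ and columns indexed by $\F_Q^2$.
Hence there are $q^2$ rows, and $n=q^{42}$.
For a polynomial $a\in\F_q[X]$ of degree less than $k$, put
\[
R_a=\{(i,a(i)):i\in\F_q\},\qquad C_a=\{(j,a(j)):j\in\F_Q\}.
\]
If $a\ne a'$, then $|R_a\cap R_{a'}|<k$ and $|C_a\cap C_{a'}|<k$.
Let $\calF$ be any set of such polynomials.

Write $\sigma(x)$ for the vector of row sums of $|x|$.
For a vector $b$ indexed by the rows, let
\[
J(b)=q^{7/18}\|b\|_{3/2}.
\]
We will often use $J(b)\le\sqrt q\,\|b\|_1$.
Our norm is $N_\calF=N=N_0+N_1$, where
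\begin{align*}
N_0(x)&=\|x\|_1+\sqrt{qQ}\,\|x\|_2+\sqrt q\sum_c\|x^c\|_2,\\
N_1(x)&=\min\Big\{J(\sigma(z))+\sqrt q\sum_{a\in\calF}\|\sigma(z_a)\|_2\Big\}.
\end{align*}
The minimum is over all decompositions $x=z+\sum_{a\in\calF}z_a$ in which $z_a$ is supported on $R_a\times C_a$.

Multiplying all pieces of a decomposition, entry by entry, by numbers in $[-1,1]$ does not increase its cost.
So $N_1$ and $N$ are monotone norms.
If $x\ge0$ we may take all pieces to be nonnegative, by replacing each piece $u$ with $x|u|/(|z|+\sum_a|z_a|)$.
Clearly $1\le N(e_i)\le n$.
We also record that
\begin{equation}\label{eq:l2}
N_0(x)\ge\|x\|_1+q^{21/2}\|x\|_2 .
\end{equation}

\begin{lemma}\label{lem:super}
If $x,y\ge0$, then $N(x+y)^2\ge N(x)^2+N(y)^2$.
\end{lemma}
\begin{proof}
The inequality holds for $\ell_p$ when $1\le p\le2$.
It is preserved by composition with a nonnegative linear map, and also by taking sums of functions, by the triangle inequality in $\R^2$.
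So it holds for $N_0$ and for each term in the cost of a decomposition.
Now split every piece of an optimal nonnegative decomposition of $x+y$, entry by entry, in the ratio $x:y$.
This gives decompositions of $x$ and of $y$, and the inequality for $N_1$ follows by summing over the pieces.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $y_a$ be the indicator vector of $R_a\times C_a$.
If $a\in\calF$, then $N(y_a)\le4qQ$.
If $a\notin\calF$, then $N(y_a)\ge q^{1/18}\cdot qQ$.
\end{lemma}
\begin{proof}
Each term of $N_0(y_a)$ equals $qQ$.
If $a\in\calF$, the decomposition $z_a=y_a$ costs $qQ$.

Suppose $a\notin\calF$, and take any nonnegative decomposition of $y_a$.
The piece $z$ meets at most $q$ rows, so $J(\sigma(z))\ge q^{7/18-1/3}\|z\|_1=q^{1/18}\|z\|_1$.
A piece $z_{a'}$ meets fewer than $k$ rows, so it costs at least $\sqrt{q/k}\,\|z_{a'}\|_1\ge q^{1/18}\|z_{a'}\|_1$.
The masses of the pieces add up to $qQ$.
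\end{proof}

\subsection{Description of the algorithm}\label{sec:alg}

Fix a constant $d$, and suppose that $m\le n^d$ and that $q$ is large in terms of $d$.
The algorithm does not need to know $m$.
It cuts the stream into consecutive \emph{windows}.
The window that starts with the $t$th update has length $\lceil t/q^5\rceil$, and the last window may be cut short.
There are at most $1+2q^5\ln m\le q^6$ windows, and each has length at most $m/q^5+1$.

The \emph{block} $v_{j,r}$ is the frequency vector of the updates to row $r$ during window $j$.
There are at most $q^8$ blocks, and they sum to $x$.

To \emph{test} a nonzero block in row $r$, draw $4k+1$ of its updates independently and uniformly, and record their columns.
Each draw is made by reservoir sampling.
The block \emph{passes} if the first $4k$ columns are distinct and there is an $a\in\calF$ such that
\begin{enumerate}
\item $r\in R_a$,
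\item $C_a$ contains at least $3k$ of the first $4k$ columns, and
\item $C_a$ contains the last column.
\end{enumerate}
When the first $4k$ columns are distinct, at most one polynomial satisfies the second condition, since two such polynomials would share $2k$ columns.
It can be found by enumeration in $O(k\log n)$ bits.
So the test uses $O(k)$ words and one membership query to $\calF$.

\begin{algorithm}[t]
\begin{algorithmic}
\Procedure{Estimate}{$p_1,\dots,p_m$}
\State Maintain sketches for $N_0(x)$ throughout the stream
\State Initialize an $\ell_{3/2}$ sketch of a vector $b\gets0$ indexed by the rows
\For{each window $j$}
  \State Choose a row $r$ uniformly at random
  \State While reading the window, compute $\mu=\|v_{j,r}\|_1$ and draw the samples for the test of $v_{j,r}$
  \If{$\mu>0$ and the block does not pass}
     \State $b_r\gets b_r+q^2\mu$
  \EndIf
  \State Discard $r$, $\mu$, and the samples
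\EndFor
\State \Return the estimate of $N_0(x)+J(b)$, multiplied by a suitable constant
\EndProcedure
\end{algorithmic}
\caption{Approximate $N_\calF(x)$.}\label{alg}
\end{algorithm}

The procedure is given in Algorithm~\ref{alg}.
The vector $b$ is never stored, only sketched, and all the sketches use independent randomness.

\subsection{A small norm forces nearly pure rows}\label{sec:rigid}

For a nonnegative vector $v$ supported on row $r$, let $v(C_a)$ be its mass in the columns $C_a$.
Define the \emph{defect} of $v$ by
\[
\beta(v)=\|v\|_1-\max\{v(C_a):a\in\calF,\ r\in R_a\},
\]
where the maximum of the empty set is $0$.
Write $x_r$ for row $r$ of $x$.

\begin{lemma}\label{lem:rigid}
Let $x\ge0$, and let $b^*_r=\beta(x_r)$.
Then $J(b^*)\le2N_1(x)$.
\end{lemma}
\begin{proof}
Take an optimal nonnegative decomposition, and put $w_a=\sigma(z_a)$ and $A=\sum_a\|w_a\|_2$.
Then $N_1(x)=J(\sigma(z))+\sqrt q\,A$, and
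\[
b^*_r\le\sigma(z)_r+\sum_a w_{a,r}-\max_a w_{a,r}.
\]
Write $w_a=w_a'+w_a''$, where $w_a'$ consists of the entries that exceed $q^{-1/6}\|w_a\|_2$.
Define
\[
o_r=\sum_a w''_{a,r}-\max_a w''_{a,r}.
\]
Then $b^*\le\sigma(z)+\sum_a w_a'+o$.

The vector $w_a'$ has at most $q^{1/3}$ nonzero entries, so $\|w_a'\|_{3/2}\le q^{1/18}\|w_a\|_2$.

To bound $o$, let $t_r=\sum_a w''_{a,r}$.
We have
\[
o_r^2\le o_rt_r\le t_r^2-\sum_a(w''_{a,r})^2=\sum_{a\ne a'}w''_{a,r}w''_{a',r}.
\]
Two different polynomials share fewer than $k$ rows.
Summing over $r$ therefore gives $\|o\|_2^2\le kq^{-1/3}A^2\le q^{-1/6}A^2$.
Each $w_a$ is supported on $q$ rows, so $\|o\|_1\le\sqrt q\,A$.
By Cauchy--Schwarz,
\[
\|o\|_{3/2}\le\|o\|_1^{1/3}\|o\|_2^{2/3}\le q^{1/6-1/18}A=q^{1/9}A.
\]
Altogether,
\[
J(b^*)\le J(\sigma(z))+q^{7/18}(q^{1/18}+q^{1/9})A\le2N_1(x).\qedhere
\]
\end{proof}

\subsection{Analysis of the estimator}\label{sec:estimator}

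For a block $v$, let $\gamma(v)$ be $\|v\|_1$ times the probability that $v$ does not pass, with $\gamma(0)=0$.
Each row is chosen with probability $q^{-2}$ in each window.
Hence $\bar b=\E b$ has coordinates $\bar b_r=\sum_j\gamma(v_{j,r})$.

\begin{lemma}\label{lem:test}
Every block satisfies $\beta(v)\le\gamma(v)\le5\beta(v)+8k^2\|v\|_2$.
\end{lemma}
\begin{proof}
Let $\mu=\|v\|_1>0$ and $\beta=\beta(v)$.
The first $4k$ samples either make the block fail or determine a single candidate $a\in\calF$ with $r\in R_a$.
In the latter case the last sample misses $C_a$ with probability at least $\beta/\mu$.
This proves the lower bound.

The upper bound is trivial if $\beta=\mu$.
Otherwise let $a$ attain the maximum in the definition of $\beta$.
The block passes unless one of three events occurs.
Two of the first $4k$ samples may coincide, which has probability at most $8k^2\|v\|_2^2/\mu^2\le8k^2\|v\|_2/\mu$.
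More than $k$ of them may miss $C_a$, which has probability at most $4\beta/\mu$ by Markov's inequality.
Or the last sample may miss $C_a$, which has probability $\beta/\mu$.
\end{proof}

The next lemma shows that the expected failure counts determine the norm, whatever the order of the stream.

\begin{lemma}\label{lem:mean}
We have $J(\bar b)\le N_0(x)+10N_1(x)$ and $N_1(x)\le2N_0(x)+J(\bar b)$.
\end{lemma}
\begin{proof}
Using the best polynomial for $x_r$ in every block of row $r$ shows that $\sum_j\beta(v_{j,r})\le b^*_r$.
By Lemma~\ref{lem:test}, it follows that $\bar b\le5b^*+e$ for a nonnegative vector $e$ with
\[
\|e\|_1\le8k^2\sum_{j,r}\|v_{j,r}\|_2\le8k^2q^4\|x\|_2.
\]
Here we used Cauchy--Schwarz and the fact that the blocks are nonnegative and sum to $x$, so that $\sum_{j,r}\|v_{j,r}\|_2^2\le\|x\|_2^2$.
By~\eqref{eq:l2}, $J(e)\le\sqrt q\,\|e\|_1\le N_0(x)$.
Lemma~\ref{lem:rigid} now gives the first inequality.

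For the second, assign to each block a polynomial that attains the maximum in its defect, if there is one.
At most $q^8$ polynomials are assigned.
Call a column \emph{shared} if it lies in $C_a$ for two different assigned polynomials $a$.
There are at most $kq^{16}\le q^{17}$ shared columns, and they contain at most $q^{19}$ entries.
The mass of $x$ in those columns is therefore at most $q^{19/2}\|x\|_2$.

Let $z_a$ be the sum of the blocks assigned to $a$, restricted to the unshared columns of $C_a$.
It is supported on $R_a\times C_a$.
Let $z=x-\sum_a z_a\ge0$.
By the lower bound in Lemma~\ref{lem:test}, $\sigma(z)\le\bar b+e'$, where $e'$ lists the row sums of $x$ over the shared columns.
Thus
\[
J(\sigma(z))\le J(\bar b)+q^{10}\|x\|_2\le J(\bar b)+N_0(x).
\]
The pieces $z_a$ occupy disjoint sets of columns, and $\sigma(z_a)=\sum_c z_a^c$.
By the triangle inequality,
\[
\sqrt q\sum_a\|\sigma(z_a)\|_2\le\sqrt q\sum_a\sum_c\|z_a^c\|_2\le\sqrt q\sum_c\|x^c\|_2\le N_0(x).
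\]
Adding the two costs bounds $N_1(x)$.
\end{proof}

\begin{lemma}\label{lem:var}
$\E\,J(b-\bar b)\le N_0(x)/\sqrt q$.
\end{lemma}
\begin{proof}
The windows contribute independently to $b_r$, so $\operatorname{Var}(b_r)\le q^2\sum_j\|v_{j,r}\|_1^2$.
Every block has mass at most $m/q^5+1$, which gives
\[
\E\|b-\bar b\|_2^2\le q^2m\,(m/q^5+1).
\]
There are $q^2$ rows, so $J(u)\le q^{7/18+1/3}\|u\|_2\le q\|u\|_2$ for every $u$.
Hence $\E\,J(b-\bar b)\le m/\sqrt q+q^2\sqrt m$.
Since $x$ is an integer vector, $m=\|x\|_1\le\|x\|_2^2$.
The claim follows from~\eqref{eq:l2}.
\end{proof}

\subsection{The complete hierarchy}\label{sec:complete}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Fix $d\ge1$, let $n=q^{42}$ for a sufficiently large power of two $q$, and let $256\le k\le n^{1/252}$.
Then there is a monotone norm $N$ on $\R^n$, satisfying $N(x+y)^2\ge N(x)^2+N(y)^2$ for all $x,y\ge0$, such that:
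\begin{enumerate}
\item[(i)] $N$ has a one-pass $C$-approximation on insertion-only streams of length at most $n^d$ that uses $O(k\log n)$ bits.
\item[(ii)] If $\alpha<\frac14n^{1/756}$, then every $\alpha$-approximation of $N$ uses more than $\frac{k}{84}\log_2n$ bits.
This holds even with $n$ passes, and even for streams of at most $n$ distinct items without repetitions.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $N=N_\calF$ for a suitable $\calF$.
Lemma~\ref{lem:super} gives the stated inequality.

Part (i) holds for every $\calF$.
By Lemma~\ref{lem:var} and Markov's inequality, $J(b-\bar b)\le N_0(x)/4$ with probability at least $0.99$.
In that event, Lemma~\ref{lem:mean} gives
\[
\tfrac14N(x)\le N_0(x)+J(b)\le11N(x).
\]
The sketches estimate $N_0(x)$ and $J(b)$ within constant factors, with probability at least $0.95$ and $O(\log n)$ bits.
The test uses $O(k\log n)$ bits.

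For (ii), put each of the $q^k$ polynomials into $\calF$ independently with probability $1/2$.
For each $a$, consider the stream that lists $R_a\times C_a$ in a fixed order.
Its length is $qQ\le n$.
By Lemma~\ref{lem:gap}, an $\alpha$-approximation with $\alpha<q^{1/18}/4$ decides from this stream whether $a\in\calF$.
By averaging, one of its automata decides correctly for at least two thirds of the polynomials.

Let $s=\lfloor\frac k2\log_2q\rfloor$.
The $n$ passes take at most $n^2$ steps, and we allow the transitions to depend on the step.
The number of $s$-bit automata with a one-bit output is then at most $2^{2^s(sn^3+1)}$.
This is at most $2^{q^{k/2+127}}\le2^{q^{k-1}}$, because $k\ge256$.
By Hoeffding's inequality, a fixed automaton is correct for two thirds of the polynomials with probability at most $\exp(-q^k/18)$ over the choice of $\calF$.
A union bound shows that for some $\calF$ no $s$-bit automaton succeeds.
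Finally, $q^{1/18}=n^{1/756}$ and $\frac k2\log_2q=\frac k{84}\log_2n$.
\end{proof}

\section{When constant memory suffices}\label{sec:collapse}

Let $N$ now be any monotone norm.
Let $m\ge n$ be larger than an absolute constant, and put $\calX=\{x\in\Z_{\ge0}^n:1\le\|x\|_1\le m\}$.

\begin{theorem}\label{thm:collapse}
Suppose that $N$ has a one-pass $S$-bit $\alpha$-approximation on streams of length at most $m^{17}$, where $S\ge\log_2m$.
In each of the following cases, there is a linear sketch with $O(1)$ counters of $O(\log m)$ bits that approximates $N$ on $\calX$ within the stated factor.
\begin{enumerate}
\item[(a)] If the algorithm works in the strict turnstile model, the factor is $O(\alpha S)$.
\item[(b)] If it is insertion-only and order-independent, the factor is $O(\alpha S\log m)$.
\item[(c)] If it is insertion-only and deterministic, the factor is $O(\alpha S)$, and one deterministic counter suffices.
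\end{enumerate}
All implied constants are absolute.
\end{theorem}

By~\eqref{eq:trivial}, the single counter $n\|x\|_1$ is an $n^2$-approximation.
So we may assume $\alpha S\le n^2$ throughout.

\subsection{Strict turnstile algorithms}

The plan follows~\cite{AKR}.
A direct sum argument, as in~\cite{AJP}, gives a map into Hilbert space.
Averaging over translations, as in~\cite{AMM}, turns that map into a random linear functional.
We must also keep all vectors nonnegative and all streams short.
The proof uses only streams of length at most $m^{13}$.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(a)]
Set $\epsilon=10^{-8}$ and
\[
R=\lceil S/\epsilon\rceil,\quad B=\lceil8nm^2/\epsilon\rceil,\quad T=n^2B,\quad \Gamma=2\alpha(R+1)T,\quad L=\lceil6n\Gamma B\rceil .
\]
Then $nL=O(m^{12})$.
Let $D=40\pi\alpha(R+1)$.
We claim that for any distributions $\calD_0,\calD_1$ on $\calX$ there is a random vector $g$, taking values in the finite set $\frac TL\Z^n\cap[-\frac T2,\frac T2]^n$, such that
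\begin{equation}\label{eq:claim}
\Pr_{g,\,x\sim\calD_0}\big[|\ip{g,x}|>N(x)\big]\le15\epsilon,\qquad
\Pr_{g,\,y\sim\calD_1}\big[|\ip{g,y}|\ge N(y)/D\big]\ge0.015 .
\end{equation}

The theorem follows from this claim.
Apply the minimax theorem to the finite game with payoff
\[
\one\big(|\ip{g,y}|\ge N(y)/D\big)-10^4\cdot\one\big(|\ip{g,x}|>N(x)\big).
\]
By~\eqref{eq:claim} its value is at least $0.01$.
So there is a single distribution of $g$ such that, for every $x\in\calX$, we have $|\ip{g,x}|\ge N(x)/D$ with probability at least $0.01$ and $|\ip{g,x}|>N(x)$ with probability at most $10^{-4}$.
Keep $200$ independent counters $\ip{g,x}$, and output $D$ times the largest absolute value.
This is a $D$-approximation with failure probability at most $e^{-2}+0.02$.
Each counter is $T/L$ times an integer of $O(\log m)$ bits.

\emph{Two experiments.}
To prove the claim, define the following independent random vectors.
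\begin{itemize}
\item $U$ is uniform on $\{0,\dots,L-1\}^n$, and $Z$ is uniform on $\{0,\dots,B-1\}^n$.
\item $X_1,\dots,X_R$ are copies of a vector $X$.
With probability $1/2$ we set $X=0$.
Otherwise $X=jx$, where $x\sim\calD_0$ and $j$ is uniform on $\{0,\dots,\lfloor T/N(x)\rfloor\}$.
\item $Y=\lceil\Gamma/N(y)\rceil\,y$, where $y\sim\calD_1$.
\end{itemize}
Then $N(Z)\le T$, $N(X)\le T$, and $\Gamma\le N(Y)\le2\Gamma$.

Let $V=U+Z+X_1+\dots+X_R$.
In the first experiment we insert $V$, in sorted order, and then delete $U$.
In the second we insert $V+Y$, in sorted order, and then delete $U$.
The final vector has norm at most $\Gamma/(2\alpha)$ in the first experiment and at least $\Gamma$ in the second.
So we can fix an automaton that distinguishes the experiments with advantage at least $1/3$.
Let $M(v)$ be its state after $v$ is inserted in sorted order.

\emph{A map into Hilbert space.}
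By the chain rule, there is an $r\le R$ with
\[
I\big(M(V);X_r\mid U,X_1,\dots,X_{r-1}\big)\le S/R\le\epsilon.
\]
Let $P_u$ be the law of $M(u+Z+X_{r+1}+\dots+X_R)$, and let $\xi(u)=\sqrt{P_u}$, a unit vector.
We use the standard inequalities
\[
\mathrm{TV}(P,P')^2\le\|\sqrt P-\sqrt{P'}\|^2\le\min\{2\,\mathrm{TV}(P,P'),\ \mathrm{KL}(P\|P')\}.
\]

Put $U'=U+X_1+\dots+X_{r-1}$ and $\bar\xi(u)=\sqrt{\E P_{u+X}}$.
The information bound gives $\E\|\xi(U'+X_r)-\bar\xi(U')\|^2\le\epsilon$.
Since $X_r=0$ with probability at least $1/2$, it also gives $\E\|\xi(U')-\bar\xi(U')\|^2\le2\epsilon$.
Hence
\[
\E\|\xi(U'+X_r)-\xi(U')\|^2\le6\epsilon .
\]
The output of the automaton is a function of $U$ and of its state before the deletions.
With $U''=U'+X_r$, its advantage therefore gives $\E\,\mathrm{TV}(P_{U''+Y},P_{U''})\ge1/3$, and so
\[
\E\|\xi(U''+Y)-\xi(U'')\|^2\ge1/9 .
\]
Finally, $Z+e_i$ and $Z$ are at total variation distance $1/B$.
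Thus $\|\xi(u+e_i)-\xi(u)\|^2\le2/B$ for every $u$ and $i$.

\emph{Averaging over translations.}
Restrict $\xi$ to $\{0,\dots,L-1\}^n$ and regard it as a function on $\Z_L^n$.
By Parseval's identity, the squared norms of its Fourier coefficients define a random frequency $\theta\in\frac{2\pi}L\Z^n\cap(-\pi,\pi]^n$, and
\[
\psi(w):=\E_U\|\xi(U+w\bmod L)-\xi(U)\|^2=2\,\E_\theta\big(1-\cos\ip{\theta,w}\big).
\]
For fixed nonnegative integer vectors $s$ and $w$, the quantity $\E_U\|\xi(U+s+w)-\xi(U+s)\|^2$ differs from $\psi(w)$ by at most $2\|s+w\|_1/L$.
Indeed, $U+s\bmod L$ is uniform, and $U+s+w$ leaves the box with probability at most $\|s+w\|_1/L$.
In all three bounds above we have $\|s+w\|_1\le3n\Gamma$ by~\eqref{eq:trivial}, so the difference is at most $1/B\le\epsilon$.
We conclude that
\[
\E\psi(X)\le7\epsilon,\qquad\E\psi(Y)\ge1/10,\qquad\psi(e_i)\le3/B .
\]

\emph{The linear functional.}
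Set $g=T\theta/(2\pi)$.
The last bound gives $\E\theta_i^2\le8/B$, so $\|\theta\|_\infty\le1/m$ except with probability $8nm^2/B\le\epsilon$.
Suppose that $\|\theta\|_\infty\le1/m$ and $|\ip{g,x}|>N(x)$, and write $t=\ip{\theta,x}$.
Then $2\pi N(x)/T<|t|\le1$.
Let $h=\lfloor T/N(x)\rfloor+1$.
The average of $\cos(jt)$ over $0\le j<h$ is at most $\pi/(h|t|)\le1/2$.
Hence this event has probability at most $2\,\E\psi(X)\le14\epsilon$, which proves the first half of~\eqref{eq:claim}.

For the second half, note that $1/10\le\E\psi(Y)\le1/25+4\Pr[|\ip{\theta,Y}|\ge1/5]$.
So $|\ip{\theta,Y}|\ge1/5$ with probability at least $0.015$.
Since $\lceil\Gamma/N(y)\rceil\le2\Gamma/N(y)$, in that event $|\ip{g,y}|\ge TN(y)/(20\pi\Gamma)=N(y)/D$.
\end{proof}

\subsection{Order-independent algorithms}

Collisions between states generate a lattice, as in~\cite{Ganguly,LNW}.
Without deletions, the problem is that a path along lattice vectors may leave the orthant.
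We control it with the Steinitz lemma, an idea used in integer programming by Eisenbrand and Weismantel~\cite{EW}.

\begin{lemma}\label{lem:linear}
Let $\phi(x)$ be the state of an order-independent $S$-bit automaton on streams of length at most $\ell+2n^2$.
There is a matrix $A$ with at most $S$ rows and entries in $\{0,\pm1\}$ such that the following holds.
If $x,x'\in\Z^n$ have all coordinates at least $2n+1$, have $\ell_1$ norm at most $\ell$, and satisfy $Ax=Ax'$, then $\phi(x)=\phi(x')$.
\end{lemma}
\begin{proof}
Call $u-v$ a \emph{move} if $u,v\in\{0,1\}^n$ and $\phi(u)=\phi(v)$.
Let $\Lambda$ be the lattice generated by the moves.
Let $I\subseteq[n]$ be maximal such that $\Lambda$ contains no nonzero $\{0,\pm1\}$-vector supported on $I$.
Then $\phi$ is injective on the subsets of $I$, so $|I|\le S$.

By maximality, each $e_j$ is congruent modulo $\Lambda$ to a $\{0,\pm1\}$-vector supported on $I$.
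Let these vectors be the columns of $A$.
If $Ax=Ax'$, then $x'-x\in\Lambda$.
The negative of a move is a move, so $x'-x=\delta_1+\dots+\delta_t$ for some moves $\delta_i$.

The vectors $\delta_i-(x'-x)/t$ sum to zero and have $\ell_\infty$ norm at most $2$.
By the Steinitz lemma, we may order the moves so that each point $y_i=x+\delta_1+\dots+\delta_i$ is within $\ell_\infty$ distance $2n$ of the segment from $x$ to $x'$.
Then every coordinate of $y_i$ is at least $1$, and $\|y_i\|_1\le\ell+2n^2$.

Write $\delta_{i+1}=u-v$ with $\phi(u)=\phi(v)$, and let $w=y_i-v\ge0$.
Inserting $w$ after $v$ and after $u$ leads to the same state.
That is, $\phi(y_i)=\phi(y_{i+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(b)]
Let $z$ be the vector with all coordinates $2n+1$, and let $\lambda=3n^3\ge N(z)$.
For a nonzero $x\in\Z^n_{\ge0}$,
\[
\lambda N(x)\le N(\lambda x+z)\le2\lambda N(x).
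\]
For each automaton, take $A$ from Lemma~\ref{lem:linear}.
If $\|x\|_1\le m^{13}$, then $Ax$ determines $\phi(\lambda x+z)$, and hence the output of the automaton on $\lambda x+z$.
Maintaining $Ax$ and $\|x\|_1$ therefore gives a strict turnstile $2\alpha$-approximation with $O(S\log m)$ bits on streams of length at most $m^{13}$.
Now apply (a).
\end{proof}

\subsection{Deterministic algorithms}

The following fooling argument is in the spirit of~\cite{CK,KPW}.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(c)]
Let $r=S+2$, and let $K$ be the set of $g\ge0$ with $\ip{g,x}\le N(x)$ for all $x\ge0$.
By monotonicity, $N(x)=\max_{g\in K}\ip{g,x}$ for $x\ge0$.
We will show that for every distribution of $x$ on $\calX$,
\[
\kappa:=N\big(\E[x/N(x)]\big)\ge1/(112\,\alpha r).
\]
The minimax theorem then gives a single $g\in K$ with $\ip{g,x}\ge N(x)/(112\,\alpha r)$ on $\calX$.
Its coordinates lie between $1/(112\,\alpha r)$ and $n$, and rounding them down to powers of two gives the counter.

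Let $T=nm$, and let $\calD$ be the law of $y=\lceil T/N(x)\rceil x$.
Then $T\le N(y)\le2T$ and $N(\E y)\le2T\kappa$.
Run the automaton for $t=n^8$ stages, each of which inserts $r$ independent samples from $\calD$.
Let $v$ be the resulting vector.
The stream has length at most $m^{14}$.

Each coordinate of $v$ has standard deviation at most $2T\sqrt{rt}$, and $\kappa\ge n^{-2}$ by~\eqref{eq:trivial}.
Therefore
\[
\E N(v)\le2rtT\kappa+2n^2T\sqrt{rt}\le4rtT\kappa .
\]
So $N(v)\le28rtT\kappa$ with probability at least $6/7$.

Let $G_j$ be the set of vectors that occur in some $r$-tuple from the support of $\calD$ that takes the state at the start of stage $j$ to the state at its end.
Fix the starting state.
An end state for which $\calD(G_j)\le1/2$ is reached with probability at most $2^{-r}$.
There are at most $2^S$ end states, so $\E\,\calD(G_j)\ge\frac34\cdot\frac12=\frac38$.
It follows that $\sum_j\calD(G_j)\ge t/4$ with probability at least $1/6$.

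Fix an outcome in which both events occur.
Some vector $y$ lies in $G_j$ for at least $t/4$ stages $j$.
In those stages, replace the samples by a tuple that contains $y$ and makes the same transition.
The final state is unchanged, but the new vector has norm at least $tT/4$.
Hence $tT/4\le\alpha\cdot28rtT\kappa$, as required.
\end{proof}

\subsection{A separation}

\begin{corollary}\label{cor:sep}
For infinitely many $n$, there is a monotone norm on $\R^n$ with the following properties on streams of length at most $n^{17}$.
It has a one-pass insertion-only $O(1)$-approximation with $O(\log n)$ bits.
Every one-pass $S$-bit $\alpha$-approximation that is strict turnstile, order-independent, or deterministic has $\alpha S\ge n^{1/757}$.
\end{corollary}
\begin{proof}
With $m=n$, the sketches of Theorem~\ref{thm:collapse} use at most $C'\log_2n$ bits, for an absolute constant $C'$.
Take the norm of Theorem~\ref{thm:main} with $d=17$ and a constant $k\ge\max\{256,84C'\}$.
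Part (i) gives the algorithm.
An algorithm of one of the three kinds gives a sketch of $C'\log_2n$ bits with approximation $O(\alpha(S+\log n)\log n)$.
By part (ii), this factor is at least $\frac14n^{1/756}$.
\end{proof}

\section{Conclusion}

For norm estimation, constant memory is as good as any small memory, up to a proportional loss in approximation and a logarithmic factor, for linear sketches and for three broader classes of algorithms.
It is not so for general insertion-only algorithms.
They can reuse their memory to run polynomially many local tests, and a norm can force those tests to be of any prescribed size.
A characterization of the tractable norms in this model will have to account for such tests as well as for heavy hitters.

Two questions remain.
Is there an explicit and natural norm that witnesses the hierarchy?
And does the collapse extend to mergeable summaries, whose state may depend on the order of the merges?

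\end{document}
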